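\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cR}{{\mathcal{R}}}

\begin{document}
\title{Zariski local strong factorization of toric fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oda conjectured that two smooth toric varieties related by a proper
toric birational map become isomorphic after sequences of smooth
blowups. We prove this in dimension four, provided that the blowups
may be chosen Zariski locally at every stage. It follows that Oda's
conjecture for fourfolds holds if and only if the existence of a
strong factorization is local on the target. In every dimension we
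reduce the Zariski local statement to the case of two crepant
resolutions of $xy=t_1^{m_1}\cdots t_d^{m_d}$.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Consider a proper toric birational map $\phi:X_1\dashrightarrow X_2$
of smooth toric varieties. Oda's strong factorization conjecture
\cite{Oda} asks for a diagram
\[\begin{array}{rcccl}
 & & Y & & \\
 & \psi_1\swarrow & & \searrow \psi_2 & \\
X_1 & & \stackrel{\phi}{\dashrightarrow} & & X_2
\end{array}\]
in which each $\psi_i$ is a composition of blowups of orbit closures.
Y.~Tschinkel and Z.~Zhang \cite{TZ} have recently proved the
conjecture in dimension $3$. It is open in dimension $4$ and higher.

We treat all such maps in dimension $4$, allowing one further
operation. Define the \emph{locally iterated blowups} to be the
smallest class of proper toric birational morphisms of smooth toric
varieties such that:
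\begin{enumerate}
\item isomorphisms and blowups of orbit closures are in the class;
\item the class is closed under composition;
\item a morphism is in the class if it is so over each member of a
cover of its target by invariant open sets.
\end{enumerate}
Operation (3) is familiar from Hironaka's nonprojective threefold
\cite[Appendix~B]{Hartshorne}, where two curves are blown up in
different orders on two open sets. All varieties are separated.

\begin{theorem}\label{thm1}
Let $\phi:X_1\dashrightarrow X_2$ be a proper toric birational map of
smooth toric varieties of dimension at most $4$. Then there is a
diagram as above in which $Y$ is a smooth toric variety and
$\psi_1,\psi_2$ are locally iterated blowups.
\end{theorem}

\begin{corollary}\label{cor}
Oda's conjecture in dimension $4$ is equivalent to the following
statement: a proper toric birational morphism of smooth toric
fourfolds has a strong factorization if it has one over every maximal
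invariant affine chart of the target.
\end{corollary}

In the combinatorial form of Theorem~\ref{thm1} one drops the
requirement that cones meet along faces. A \emph{dissection} is a
finite set of nonsingular $n$-dimensional cones in $\RR^n$ with
disjoint interiors. A \emph{move} replaces one cone by the maximal
cones of a smooth star subdivision of it, and leaves the other cones
alone. Two dissections are \emph{factorizable} if sequences of moves
take them to the same dissection. Let $D(n)$ be the statement that any
two dissections in $\RR^n$ with the same support are factorizable.

\begin{theorem}\label{thm2}
The statement $D(n)$ holds for $n\leq 4$.
\end{theorem}

Most of the proof works in every dimension. Let $e_1,\ldots,e_d,w$ be
a basis of $\ZZ^{d+1}$. A \emph{path} is a finite sequence of points
of $\ZZ^d$ in which each step increases one coordinate by $1$. To a
step from $s$ in the $i$'th direction we attach the cone
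\[ \langle e_1+s_1w,\ \ldots,\ e_d+s_dw,\ e_i+(s_i+1)w\rangle .\]
These cones form a dissection. For a path from $0$ to
$(m_1,\ldots,m_d)$ it is the fan of a crepant resolution of
$xy=t_1^{m_1}\cdots t_d^{m_d}$.

\begin{theorem}\label{thm3}
Let $n\geq 2$ and assume $D(j)$ for $j<n$. Then $D(n)$ holds if and
only if any two paths in $\ZZ^{n-1}$ with the same end points are
factorizable.
\end{theorem}

Three weaker forms of Oda's conjecture are known in all dimensions.
They are weak factorization \cite{Morelli, Wlodarczyk}, factorization
by weighted blowups through singular varieties \cite{AP}, and
factorization along one valuation. The last is due to K.~Karu
\cite{Karu}, following C.~Christensen \cite{Christensen}. In that
theorem both sequences of blowups depend on the valuation, whereas in
Theorem~\ref{thm1} one finite system of blowups serves all
valuations. A conjectural algorithm for the global problem is studied
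in \cite{DK}.

Like \cite{Christensen, Karu}, we follow the coordinates of a fixed
lattice vector in the bases given by the cones. The plan of the proof
of Theorem~\ref{thm3} comes from \cite{TZ}: make the cones with the
largest coordinate common to both sides, remove them, and use
induction. Carrying this out beyond dimension $3$ requires a different
way of cutting a cone by a hyperplane (Lemma~\ref{lem-cut}) and a
separate treatment of cones with two extreme coordinates
(Lemmas~\ref{lem-corner}--\ref{lem-low}). Paths in $\ZZ^2$ and $\ZZ^3$
are factored in Section~\ref{sec-paths}.

\begin{remark}
We do not prove Oda's conjecture itself in dimension $4$, since the
gluing statement in Corollary~\ref{cor} remains open. Nor do we know
how to factor paths in $\ZZ^4$, which is the only obstacle to $D(5)$.
\end{remark}

\section{Dissections}\label{sec-diss}

Let $N\simeq\ZZ^n$ be a lattice. All cones are nonsingular, and
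$\langle u_1,\ldots,u_k\rangle$ is the cone with minimal generators
$u_i$. We write $\sigma=\kappa*\lambda$ if $\kappa$ and $\lambda$ are
complementary faces of $\sigma$. A cone of lower dimension is
dissected inside its linear span.

Let $\sigma=\langle u_1,\ldots,u_n\rangle$ have dual basis
$f_1,\ldots,f_n$. The move at $u_I=\sum_{i\in I}u_i$ replaces $\sigma$
by its \emph{children} $\sigma_i$, $i\in I$, where $\sigma_i$ is
obtained by substituting $u_I$ for $u_i$. Thus $\sigma_i$ is the part
of $\sigma$ on which $f_i\leq f_j$ for all $j\in I$. The face
$\langle u_i: i\in I\rangle$ is the \emph{center} of the move, and the
forms $f_i-f_j$ with $i,j\in I$ are its \emph{walls}. We write
$\cP\to\cP'$ if $\cP'$ is obtained from $\cP$ by moves. If $\sigma$ is
a union of cones of a fan $G$, then $G|_\sigma$ denotes the induced
dissection of $\sigma$.

We will use four simple facts.

(a) When factoring two dissections, we may \emph{discard} a cone that
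belongs to both. If the support is divided into parts that are unions
of cones of both dissections, we may treat the parts separately.

(b) If $\kappa\to\cP$, then
$\kappa*\lambda\to\{\kappa'*\lambda:\kappa'\in\cP\}$.

(c) If $G$ is a fan and $\sigma\to G|_\sigma$, then
$\kappa\to G|_\kappa$ for every face $\kappa$ of $\sigma$. This
follows by induction on the number of moves. If the first center lies
in $\kappa$, the children of $\kappa$ are faces of the children of
$\sigma$. Otherwise $\kappa$ is itself a face of a child of $\sigma$.

(d) Let $\ell$ be an integral linear form. Any fan can be star
subdivided, at $2$-dimensional cones on which $\ell$ changes sign,
until $\ell$ changes sign on no cone \cite{DP}. Indeed, choose
$\langle u,u'\rangle$ with $\ell(u)>0>\ell(u')$ and $\ell(u)-\ell(u')$
maximal. After subdividing it, this difference is smaller on every new
$2$-dimensional cone on which $\ell$ changes sign.

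The first lemma passes from dissections to fans.

\begin{lemma}\label{lem-fan}
Assume $D(j)$ for $j\leq k$. Given finitely many cones of dimension at
most $k$ in a lattice of any rank, there is a fan $G$ supported on
their union such that $\sigma\to G|_\sigma$ for each given cone
$\sigma$.
\end{lemma}

{\bf Proof.} We use induction on $k$, the case $k\leq1$ being clear.
Start with any nonsingular fan $G$, supported on the union, in which
each given cone is a union of cones. We correct $G$ on one given cone
$\sigma$ at a time.

Choose $\cR$ with $\sigma\to\cR$ and $G|_\sigma\to\cR$. Apply the
induction hypothesis to all facets of cones of $\cR$, and call the
resulting fan $G_0$. Subdivide each $\rho\in\cR$ at the sum of all its
generators, and then use (b) to subdivide the facets of $\rho$
according to $G_0$. Distinct cones of $\cR$ meet only along their
boundaries, which now carry subfans of $G_0$. So the result is a fan
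$G'$ with support $\sigma$, and $\cR\to G'|_\sigma$.

A cone $\gamma\in G$ meets $\sigma$ in a convex union of faces, that
is, in a face $\kappa$. Write $\gamma=\kappa*\lambda$ and subdivide
$\gamma$ by joining $G'|_\kappa$ with $\lambda$. This gives a new fan
that restricts to $G'$ on $\sigma$. By (b) and (c), it is obtained
from each cone of $G$ by moves. Hence the cones corrected earlier stay
correct. \qed

\medskip

Now fix a primitive vector $w\in N$. In a cone
$\langle u_1,\ldots,u_n\rangle$ write $w=\sum a_iu_i$. We call
$a_i=f_i(w)$ the \emph{weight} of $u_i$, and also of the facet
opposite to $u_i$. The \emph{height} of the cone is $\max|a_i|$, and
the height of a dissection is the largest height of its cones. In the
child $\sigma_i$ of a move we have
\[ w=a_iu_I+\sum_{j\in I\setminus\{i\}}(a_j-a_i)u_j+
\sum_{j\notin I}a_ju_j .\]
So a move does not increase the height if no two weights on its center
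have opposite signs.

To \emph{cut along} a linear form $\ell$ means to make moves until
$\ell$ changes sign on no cone.

\begin{lemma}\label{lem-cut}
Let $\tau$ have height at most $C$, and let $\ell$ be an integral
linear form with $|\ell(w)|\leq C$. Then $\tau$ can be cut along
$\ell$ so that all heights stay at most $C$ and $\ell$ changes sign on
every center used.

If $\tau$ has height less than $C$, we can moreover arrange that all
facets of weight $\pm C$ lie in $\ker\ell$.
\end{lemma}

{\bf Proof.} Put $h=C$ for the first statement and $h=C-1$ for the
second. We keep the height at most $h$ as long as $\ell$ changes sign.

Let $c_i=\ell(u_i)$ and $M=\max|c_i|$, and let $\mu$ be the number of
$i$ with $|c_i|=M$. Choose the sign of $\ell$ so that some $c_i$
equals $M$, and keep this choice until $(M,\mu)$ changes. Let $\nu$ be
the number of negative $c_i$, and $p$ the sum of the positive ones. We
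find a move that lowers $(M,\mu,\nu,p)$ lexicographically in every
child.

Suppose there are $i,j$ with $c_i=M$, $c_j<0$ and $|a_i-a_j|\leq h$.
Subdivide at $u_i+u_j$, where $0\leq\ell<M$. Then $(M,\mu)$ drops in
one child, and $\mu$ or $\nu$ drops in the other.

Suppose there is no such pair, and let $c_1=M$. Then
$|a_1-a_j|\geq h+1$ whenever $c_j<0$. Replacing $w$ by $-w$ if
necessary, we have $a_1>0$, and $a_j<0$ whenever $c_j<0$. Fix one such
$j$, and put $q=-c_j$ and $K=\{k: c_k>0>a_k\}$. The terms of
$\ell(w)=\sum a_ic_i$ with $i\notin K$ are nonnegative, so
\begin{equation}\label{eq-cut}
 C\ \geq\ \ell(w)\ \geq\ a_1M+|a_j|q-h\sum_{k\in K}c_k\ \geq\
 (h+1)q-h\sum_{k\in K}c_k .
\end{equation}

If $\sum_Kc_k\geq q$, choose a minimal subset $K'\subset K$ with this
property and subdivide at $u_j+\sum_{K'}u_k$. All weights on the
center are negative. The value of $\ell$ at the new generator is
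nonnegative and smaller than every $c_k$, $k\in K'$. So the invariant
drops in every child.

Otherwise the right hand side of \eqref{eq-cut} is at least $h+q$.
This forces $h=C-1$, $q=1$ and equality throughout. Then $K$ is empty,
$M=1$, and $c_j$ is the only negative value. A generator $u_i\neq u_1$
with $c_i>0$ would have $a_i=0$ and $c_i=M$, which we have excluded.
Hence $\ell=f_1-f_j$. The move at $u_1+u_j$ finishes the cutting, and
its only wall is $\ell$. \qed

\section{Reduction to paths}\label{sec-red}

In this section we assume $D(j)$ for all $j<n$ and prove
Theorem~\ref{thm3}.

\subsection{Cones of height one.}
Choose a splitting $N=\bar N\oplus\ZZ w$. Let
$\beta=\langle e_1,\ldots,e_d\rangle$, $d=n-1$, be a cone in $\bar N$,
with dual basis $x_1,\ldots,x_d$. We view a point $s\in\ZZ^d$ as the
linear form $\sum s_ix_i$. The cone attached to a step from $s$ to
$s+x_i$ is the region over $\beta$ between the graphs of these two
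forms. We call the cone a \emph{cell} and the step an
\emph{$e_i$-step}. An \emph{upper end} is a cone spanned by $w$ and a
graph over $\beta$, and a \emph{lower end} is defined in the same way
with $-w$. Cells and ends are exactly the cones of height one in which
each of the weights $1,-1$ occurs at most once.

A move of $\beta$ at $e_I=\sum_{j\in I}e_j$ can be \emph{lifted} to
any cell or end over $\beta$. For an end, or an $e_i$-step with
$i\notin I$, subdivide at the face of the graph lying over the center.
For an $e_i$-step with $i\in I$ there are two such faces, one in each
graph. Subdivide at one of them, and then at the other in the child
that contains it. Over the child of $\beta$ that omits $e_i$ we get
one cell. Over every other child the step is \emph{split} into an
$e_i$-step and an $e_I$-step. Their order depends on which face was
taken first, and we may choose it separately for each cell.

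\begin{lemma}\label{lem-one}
Let $\cP$ and $\cQ$ be dissections of height one with the same
support.
\begin{enumerate}
\item If any two paths in $\ZZ^{n-1}$ with the same end points are
factorizable, then so are $\cP$ and $\cQ$.
\item If $w$ is a generator of every cone of $\cQ$, then $\cP$ and
$\cQ$ are factorizable, in such a way that the upper ends of $\cP$
are subdivided into upper ends.
\end{enumerate}
\end{lemma}

{\bf Proof.} Subdivide each cone at the sum of its generators of
weight $1$, and then at the sum of those of weight $-1$. All cones are
now cells or ends. Apply Lemma~\ref{lem-fan} to their projections to
$\bar N$ and lift the moves. By (a) we may assume that all cones lie
over a single cone $\beta$.

If two cones of one dissection touch over an interior point of
$\beta$, they share a whole graph, because a nonnegative linear form
that vanishes at an interior point is zero. So each connected
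component of the support over the interior of $\beta$ is filled, in
both $\cP$ and $\cQ$, by a path, possibly with a lower and an upper
end attached. Subdividing an upper end at the sum of $w$ and the
generator over $e_i$ appends an $e_i$-step to the path, and similarly
for lower ends. We can therefore give the two paths the same end
points, which proves (1). In case (2), $\cQ$ is a single upper end,
and we append to it the steps of $\cP$. \qed

\subsection{Cones of the largest height.}
Fix $C\geq2$. All $n$-dimensional cones in this subsection have height
at most $C$, and those of smaller height are called \emph{low}. A
facet of weight $C$ is a \emph{floor} and a facet of weight $-C$ is a
\emph{roof}. Thus $w$ points into a cone across a floor and out of it
across a roof.

Let a cone have exactly one floor, opposite to the generator $v$, and
let another generator $y$ have weight $a>0$. The move at $v+y$ has one
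child with the same floor, in which $y$ has weight $a-C$. In the other
child, $v+y$ and $v$ have weights $a$ and $C-a$, so there is no floor.
Each child has as many roofs as the original cone. Repeating this, we
make all weights on the floor nonpositive. We call this
\emph{normalizing} the cone.

A cone is \emph{reduced} if one weight equals $C$ and the others lie
in the interval $(-C,0]$. A reduced cone is determined by its floor.
Indeed, $v$ is determined modulo the lattice of the floor, and adding
a generator $y$ of the floor to $v$ lowers the weight of $y$ by $C$.

\begin{lemma}\label{lem-floor}
Let $\tau$ have one floor $\eta$ and no roof, and let $\eta\to\cR$.
Then moves take $\tau$ to the reduced cones over the members of $\cR$,
together with some low cones.

Consequently, if two dissections contain cones of this kind whose
floors dissect the same subset of a hyperplane, then after moves and
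discarding these cones are replaced by low ones. The same holds with
floors and roofs exchanged.
\end{lemma}

{\bf Proof.} Normalize $\tau$ and make the first move of $\eta\to\cR$.
The weights on its center lie in $(-C,0]$, so the children again have
one floor and no roof. Continue in this way. The second statement
follows from $D(n-1)$, and the last one by replacing $w$ with $-w$.
\qed

\medskip

A \emph{band} is a cone with exactly one floor and exactly one roof.
We write it as
\[ \sigma=\langle v,u\rangle*\delta,\qquad \delta=\rho*\zeta,\qquad
 w=C(v-u)+\sum_y a_y\,y .\]
Here $y$ runs over the generators of $\rho$, with $0<|a_y|<C$, and the
generators of $\zeta$ have weight zero. The face $\delta$ is the
\emph{ridge} of the band. Since $w$ is primitive, $\rho\neq0$. Using
the dual basis of $\sigma$ and a positive integer $K$, put
\[ \psi=f_v+f_u,\qquad \varphi_y=f_y-K\psi,\qquad
 L=\bigcap_y\ker\varphi_y .\]
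Then $N$ is the direct sum of $N\cap L$ and the lattice of $\rho$. We
write $\lambda'$ for the projection of a cone $\lambda$ to $L$.

\begin{lemma}\label{lem-corner}
Let $\tau=\rho*\lambda$ have height at most $C$. Suppose that every
generator $z$ of $\lambda$ is a generator of $\zeta$ or satisfies
$\psi(z)>0$. If $K$ is large, then moves take $\tau$ to a dissection
of height at most $C$ that contains $\rho*\lambda'$. When
$\tau=\sigma$, every other cone of this dissection has only one facet
of weight $\pm C$.
\end{lemma}

{\bf Proof.} For large $K$ all $\varphi_y(z)$ are nonpositive. The
formula for $w$ shows that in $\tau$ each $z$ has weight $0$ or
$\pm C$, and each $y$ has nonzero weight.

Fix $y$ and suppose that some $\varphi_y(z)$ is negative. We can
choose such a $z$ whose weight does not have sign opposite to that of
$y$. For otherwise, expanding $w$ in the basis of $\tau$ would give
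$|\varphi_y(w)|>C$, whereas $\varphi_y(w)=a_y$. Subdivide at $z+y$ and
continue with the child containing $\rho$. This raises $\varphi_y(z)$
by one and changes no other value, so we arrive at $\rho*\lambda'$.

When $\tau=\sigma$, the generator $z$ always has weight $\pm C$. In
the child that omits $y$, the weights of $z+y$ and $z$ then have
absolute value less than $C$. \qed

\medskip

The next lemma arranges the hypothesis of Lemma~\ref{lem-corner}.

\begin{lemma}\label{lem-ridge}
Let $\sigma$ be a band. Let $\cQ$ be either a dissection of $\sigma$
of height at most $C$, or any dissection of the floor of $\sigma$.
Then there are moves $\sigma\to\cP$ and $\cQ\to\cQ'$, keeping heights
at most $C$, such that:
\begin{enumerate}
\item $\cP$ consists of bands and of cones with one roof and no floor;
\item every cone of $\cQ'$ lies in a cone of $\cP$;
\item a cone of $\cQ'$ that lies in a band of $\cP$ meets its ridge in
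a face of that ridge.
\end{enumerate}
\end{lemma}

{\bf Proof.} Each $\tau\in\cQ$ meets the ridge $\delta$ in a face of
$\tau$. Apply Lemma~\ref{lem-fan} to these faces and to $\delta$. We
get a fan $G$ and a sequence of moves $\delta\to G|_\delta$. We may
assume:
\begin{itemize}
\item[$(*)$] if a move in this sequence subdivides a cone $\kappa$,
then its walls do not change sign on any cone of $G$ contained in
$\kappa$.
\end{itemize}
Indeed, by (d) we can subdivide $G$ further to achieve this for the
given moves. The additional moves have $2$-dimensional centers, and
for such moves $(*)$ is automatic.

We first refine $\cQ$ so that each of its cones $\tau$ meets $\delta$
in a cone of $G$. For a dissection of the floor this is (b). In the
other case put $\kappa=\tau\cap\delta$. We use induction on
$\dim\kappa$, and then on the number of moves in $\kappa\to
G|_\kappa$. Since $w$ is not in the span of $\delta$, some generator
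$z\notin\kappa$ of $\tau$ has nonzero weight, say positive. As long as
a generator $y$ of $\kappa$ has positive weight, subdivide at $z+y$.
One child meets $\delta$ in a proper face of $\kappa$, and is covered
by (c) and induction. In the other child, $z+y$ replaces $z$ and the
weight of $y$ is smaller. Once all weights on $\kappa$ are
nonpositive, we make the first move of $\kappa\to G|_\kappa$. None of
these moves increases the height.

Next we make the moves of $\delta\to G|_\delta$ in $\sigma$,
normalizing each band before it is subdivided. The resulting
dissection $\cP$ satisfies (1), and the ridges of its bands are the
maximal cones of $G$. After every move, including those made in
normalizing, cut the cones of $\cQ$ inside the subdivided cone along
the walls of the move. For this we use Lemma~\ref{lem-cut}, or (d) in
the case of the floor. This gives (2).

The walls do not change sign on the relevant cones of $G$. This is
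$(*)$ for a move in the ridge, and for a normalizing move the wall
$f_v-f_y$ is nonpositive on the ridge. Hence no center used in the
cutting lies in $\delta$. The cones of $\cQ$ therefore still meet
$\delta$ in cones of $G$, which gives (3). \qed

\begin{lemma}\label{lem-band}
Let $\sigma$ be a band and $\cQ$ a dissection of $\sigma$ of height at
most $C$. After moves that keep heights at most $C$, and discarding,
every remaining cone obtained from $\sigma$ has at most one facet of
weight $\pm C$.
\end{lemma}

{\bf Proof.} By Lemma~\ref{lem-ridge} we may assume that every cone of
$\cQ$ meets $\delta$ in a face of $\delta$. The cones of $\cQ$ that
contain a given relative interior point of $\rho$ then have the form
$\rho*\lambda_i$. They cover a neighborhood of this point in
$\sigma=\rho*\lambda$, so the $\lambda_i'$ dissect $\lambda'$. Since
$\psi>0$ on $\sigma\setminus\delta$, Lemma~\ref{lem-corner} applies to
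$\sigma$ and to all these cones, with one value of $K$. By
$D(\dim L)$ and (b), the cone $\rho*\lambda'$ and the cones
$\rho*\lambda_i'$ are factorizable, and we discard the result. \qed

\medskip

This argument may create new bands in $\cQ$. The next lemma removes
them without leaving any bands on the other side.

\begin{lemma}\label{lem-low}
Let $\sigma_0$ have at most one facet of weight $\pm C$, and let $\cP$
be a dissection of $\sigma_0$ of height at most $C$. After moves on
$\cP$ and on $\cQ=\{\sigma_0\}$, and discarding, all cones are low.
\end{lemma}

{\bf Proof.} Replacing $w$ by $-w$ if necessary, we assume that
$\sigma_0$ has no roof. After normalizing it, we have the following
property, which we shall maintain:
\begin{itemize}
\item[$(\dagger)$] every cone of $\cQ$ is low or reduced.
\end{itemize}
As $\cQ$ has no roofs, its floors lie in the boundary of the current
common support of $\cP$ and $\cQ$.

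Say that $\tau$ is \emph{directly below} $\tau'$ if they share an
$(n-1)$-dimensional set across which $w$ points from $\tau$ to
$\tau'$. Among the children of a move, $\sigma_i$ is directly below
$\sigma_j$ exactly when $a_i>a_j$. By induction, this relation has no
cycles among the cones obtained from a single cone by moves. Now cut
$\cP$ along the primitive normals of all its facets, using
Lemma~\ref{lem-cut}. A chain of cones that leaves one of the original
cones crosses one of these hyperplanes in the direction of $w$, and
cannot cross it back. So $\cP$ now has no cycles. Subdivide each cone
at the sum of its generators of weight $C$, and then at the sum of
those of weight $-C$. Every cone of $\cP$ then has at most one floor
and at most one roof.

\emph{Step 1: removing a cone $\tau\in\cP$ with a roof and no floor.}
Let its dual basis be $-\ell,g_1,\ldots,g_{n-1}$, where $\ell(w)=C$
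and $|g_i(w)|<C$. Consider a reduced cone with $w=Cv+\sum a_ju_j$. If
an integral form $g$ is nonnegative on its floor and $g(w)>-C$, then
\begin{equation}\label{eq-apex}
 Cg(v)=g(w)-\sum a_j\,g(u_j)>-C,\qquad\text{hence } g(v)\geq0 .
\end{equation}
So we can cut $\cQ$ along each $g_i$ while keeping $(\dagger)$. We cut
the floors by (d), apply Lemma~\ref{lem-floor}, and then cut the low
cones by Lemma~\ref{lem-cut} with $C-1$ in place of $C$.

Consider the cones of $\cQ$ on which all $g_i$ are nonnegative. If
such a cone is reduced, then $\ell\geq0$ on its floor. Otherwise an
$(n-1)$-dimensional part of the floor would lie in $\tau$ and off the
roof of $\tau$. This part is in the boundary of the support, hence in
the boundary of $\tau$, and $\tau$ would have a second facet of weight
$\pm C$. By \eqref{eq-apex}, $\ell\geq0$ on the whole reduced cone.

Cut the low cones among those considered along $\ell$, using the
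second part of Lemma~\ref{lem-cut}. Now $\tau$ is a union of cones of
$\cQ$. They have no floors, and their roofs dissect the roof of
$\tau$. Lemma~\ref{lem-floor} replaces $\tau$ and these cones by low
ones. Normalizing the new cones on the side $\ell\geq0$ restores
$(\dagger)$. No cone of $\cP$ other than $\tau$ has changed.

\emph{Step 2: removing a band.} By Step~1 we may assume that all cones
of $\cP$ with a roof are bands. If there are any, choose a band
$\sigma$ with no band directly below it. A cone on the other side of
its floor would have a roof, so the floor lies in the boundary of the
support. It is therefore covered by floors of reduced cones of $\cQ$.
By Lemma~\ref{lem-floor} we may make any moves on these floors while
keeping $(\dagger)$. Cut them so that some of them dissect the floor
of $\sigma$, and apply Lemma~\ref{lem-ridge}.

We treat each resulting band separately. Normalize it and call it
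again
\[ \sigma=\rho*\lambda,\qquad \lambda=\langle v,u\rangle*\zeta .\]
Its floor is dissected by floors of $\cQ$ that meet $\delta$ in faces
of $\delta$. Let $\rho*\eta_i$ be those that contain $\rho$. Each
generator of $\eta_i$ is a generator of $\zeta$ or has $\psi>0$. So
for large $K$, moves at vectors $z+y$ produce the floors
$\rho*\eta_i'$, and Lemma~\ref{lem-corner} produces $\rho*\lambda'$
from $\sigma$. As before, the $\eta_i'$ dissect
$\langle u'\rangle*\zeta$.

Put $w_0=v-u=v'-u'\in L$. Then $w=Cw_0+\sum a_yy$ with $-C<a_y<0$. So
the reduced cone over any floor containing $\rho$ has $w_0$ as its
remaining generator. Work in $N\cap L$, with $w_0$ in the role of $w$.
There $\lambda'$ is a cell and
$\lambda^+=\langle w_0,v'\rangle*\zeta$ is the upper end on top of it.
The two dissections
\[ \{\lambda',\lambda^+\}\qquad\text{and}\qquad
 \{\langle w_0\rangle*\eta_i'\}_i \]
have the same support. Factor them by Lemma~\ref{lem-one}(2) and join
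the moves with $\rho$. The cones obtained from $\rho*\lambda'$ are
discarded. The cones of $\cQ$ inside $\rho*\lambda^+$ contain $\rho$
and the generator $w_0$, so they are reduced and $(\dagger)$ holds.

The band chosen at the start of this step has been replaced by cones
that are not bands. Alternating Steps~1 and~2, we remove all roofs
from $\cP$.

\emph{Step 3: removing the floors.} Neither dissection has a roof, so
all floors lie in the boundary of the support. In each hyperplane the
floors of $\cP$ and those of $\cQ$ thus dissect the same set, and
Lemma~\ref{lem-floor} applies. \qed

\medskip

{\bf Proof of Theorem~\ref{thm3}.} Two paths with the same end points
have the same support, so the condition is necessary. For the
converse, let $\cP$ and $\cQ$ have the same support and height at most
$C$. We use induction on $C$. The case $C=1$ is
Lemma~\ref{lem-one}(1).

Let $C\geq2$. As above, we arrange that each cone of $\cP$ has at most
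one floor and at most one roof. Cut $\cQ$ along the primitive normals
of all facets of $\cP$, using Lemma~\ref{lem-cut}. By (a) we may then
assume that $\cP$ is a single cone. If it is a band, apply
Lemma~\ref{lem-band} and cut $\cQ$ once more. We are reduced to a
single cone with at most one facet of weight $\pm C$, and
Lemma~\ref{lem-low} lowers the height. \qed

\section{Factorization of paths}\label{sec-paths}

Let $P$ and $Q$ be paths over $\beta$ with the same end points. We
make moves on $\beta$, lift them, and treat the resulting cones
separately. For $d=1$ the two paths are equal. For $d=2$ they can be
made equal, and as nearly straight as a lattice path can be.

\begin{lemma}\label{lem-two}
Let $d=2$. Moves on $\beta$ can be chosen and lifted so that the
following holds over each resulting cone, with dual basis $x_1,x_2$.
The two paths coincide, and there is a real linear function $\theta$
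with $\theta(x_1)=A>0$ and $\theta(x_2)=-B<0$ that maps the path into
a half-open interval of length $A+B$.
\end{lemma}

{\bf Proof.} Start with $A=B=1$ and a half-open interval $J$ of length
at least $A+B$ containing $\theta(P)$ and $\theta(Q)$. Subdivide
$\beta$. The two children are treated alike, so consider the one with
dual basis $x_1-x_2,\,x_2$. For it, $(A,B)$ is replaced by $(A+B,B)$.
Enlarge $J$ to length $A+2B$ if it is shorter.

A step from $s$ to $s+x_1$ may be split at $s+x_2$ or at $s+x_1-x_2$.
The values of $\theta$ at these two points lie on opposite sides of
$\theta(s)$ and differ by $A+2B$. So one of them is in $J$, and we
choose that point.

The sum $A+B$ increases by at least $1$ each time. After finitely many
rounds the length of $J$ equals $A+B$ over every cone. Then from any
point only one step stays in $\theta^{-1}(J)$, so the paths are equal.
\qed

\medskip

The statement $D(1)$ is trivial, so Theorem~\ref{thm3} now gives
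$D(2)$ and $D(3)$. From here on $d=3$.

A \emph{difference} is a form $c=s-s'$ with $s\in P$ and $s'\in Q$.
For a generator $a$ of $\beta$, let $m_a$ be the largest value of
$|c(a)|$ over the differences $c$ that change sign on $\beta$. Put
$m_a=0$ if there are none. The induction will be on $m_a$.

We note one property of lifting. When an $e_i$-step is split, the new
point agrees with one of its two neighbors at all generators except
$e_I$, and with the other at all generators except $e_i$.

\begin{lemma}\label{lem-bary}
Let $m\geq1$. Suppose that for every labeling
$\beta=\langle a,b,b'\rangle$ and every form $c$ such that $c$ or $-c$
is a difference,
\[ c(a)\geq m\quad\Longrightarrow\quad c(a+b)\geq0
 \ \text{ and }\ c(a+b+b')\geq0 .\]
Then the barycentric subdivision of $\beta$ can be lifted so that
$m_a<m$ over each cone $\langle a,a+b,a+b+b'\rangle$.
\end{lemma}

{\bf Proof.} Consider any move with new generator $z$ and with $a$ in
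its center. Compare the values at $z$ of the initial points of the
$i$'th $a$-steps of $P$ and $Q$. If they differ, split the step with
the smaller value with the $z$-step first, and the other one with the
$z$-step last. If they are equal, split both in the same order. Let
$p_i$ and $q_i$ be the values at $z$ along the new $i$'th $a$-steps of
$P$ and $Q$. By our rule, if $p_i<q_i$, then the new step of $P$ ends
at an old point and the new step of $Q$ starts at an old point.

Let $s\in P$ and $s'\in Q$ satisfy $s(a)>s'(a)$ and $s(z)<s'(z)$.
Move $s$ back to the end of an $a$-step, say the $i$'th. Move $s'$
forward to the start of an $a$-step, say the $j$'th. Then $j\leq i$
and
\[ p_j\leq p_i<q_j\leq q_i ,\]
so both points are now old. The same argument applies with $P$ and $Q$
exchanged. Thus, if a new difference has opposite signs at $a$ and
$z$, so does an old difference with the same value at $a$.

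Use this rule first at $z=a+b+b'$, for all three generators, and then
at $a+b$ in $\langle a,b,z\rangle$. By the property noted above, the
first move creates no new pairs of values at $(a,b)$, and the second
creates none at $(a,z)$. So by hypothesis no difference with
$|c(a)|\geq m$ changes sign on $\langle a,a+b,z\rangle$. \qed

\begin{lemma}\label{lem-three}
Any two paths in $\ZZ^3$ with the same end points are factorizable.
\end{lemma}

{\bf Proof.} Let $\beta=\langle e,b_1,b_2\rangle$ and $m_e\leq m$. We
use induction on $m$. Write a linear form as $(k,r)$, where $k$ is its
value at $e$ and $r\in\ZZ^2$ is its restriction to
$\langle b_1,b_2\rangle$. Inequalities and maxima in $\ZZ^2$ are taken
coordinatewise.

\emph{Step 1: preparation.} Apply Lemma~\ref{lem-two} to the
restrictions of $P$ and $Q$ to $\langle b_1,b_2\rangle$, and make the
same moves and splittings over $\beta$. This does not increase $m_e$.
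Indeed, let a new difference $s-s'$ be positive at $e$ and negative
somewhere. Moving $s$ back and $s'$ forward to the nearest old points
keeps the value at $e$ and keeps a negative value. The case of the
opposite sign is symmetric.

So both paths restrict to one path $R$ in $\ZZ^2$, and $\theta(R)$
lies in a half-open interval $J$ of length $S=A+B$. Breaking the paths
at their common points, we may assume that $P\neq Q$, that they share
only their end points, and that they start with $k=0$. One of them,
say $P$, begins with an $e$-step. Let the $i$'th $e$-steps of $P$ and
$Q$ lie over $\alpha_i\in R$ and $\alpha_i'\in R$. Since the paths do
not meet in between, $\alpha_i$ and $\alpha_{i+1}$ strictly precede
$\alpha_i'$ on $R$.

Suppose that each path has only one $e$-step. It is then the first
step of $P$ and the last step of $Q$. So $e$ is a generator of every
cell of $Q$, and of the first cell of $P$. Any other cell of $P$ has
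generators $e+w$, $u$ and $u+w$ for some $u$, and
\[ e=(e+w)-(u+w)+u .\]
Hence Lemma~\ref{lem-one}(2) applies with $e$ in the role of $w$, and
the paths are factorizable.

If there are at least two $e$-steps, the difference
$(2,\alpha_2)-(0,\alpha_1')$ changes sign. So we may assume $m\geq2$.

\emph{Step 2: subdivision toward $e$.} As in Lemma~\ref{lem-two},
there is an infinite path $0=h_0,h_1,\ldots$ in $\ZZ^2$ with
$|\theta(h_t)|\leq S/2$. Both of its coordinates tend to infinity. For
$h=h_t$ put
\[ b_j^h=b_j+h(b_j)e,\qquad \beta_h=\langle e,b_1^h,b_2^h\rangle .\]
The values of $(k,r)$ at $b_1^h$ and $b_2^h$ are the coordinates of
$r+kh$. The cone $\beta_{h_{t+1}}$ is a child of $\beta_{h_t}$, under
a move at some $e+b_j^{h_t}$. We lift these moves so that over
$\beta_{h_t}$ the paths consist of their old points together with
\begin{align*}
 P:&\quad (i-1,\ \alpha_i+p),\\
 Q:&\quad (i-1,\ \max(\alpha_i',\alpha_i+p)),\qquad
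 (i,\ \max(\alpha_i'-p,\alpha_i)),
\end{align*}
for all $i$ and all $p\in\{h_0,\ldots,h_t\}$. This is possible because
the $i$'th $e$-step over $\beta_h$ is given by $p=h$, and passing to
the next $h$ adds exactly one point, at one of its two ends.

We stop when $h\geq\alpha_i'-\alpha_i$ for all $i$. Over this last
cone $\beta_h$ the two paths have the same $e$-steps, so $m_e=0$ and
induction applies. It remains to treat the other child of each move.
For this we need three estimates. Let $(k,r)$ be a difference over any
$\beta_h$, and put $\bar r=r+kh$.
\begin{enumerate}
\item[(i)] If $k<0$, then $\bar r\leq0$.
\item[(ii)] If $\bar r$ has a negative coordinate, then $k\leq m$.
\item[(iii)] If the coordinates of $\bar r$ have opposite signs, then
the smaller of their absolute values is at most $(m+1)/2$. If
moreover $k=0$, it equals $1$.
\end{enumerate}

Let the two points be $s=(i+k,r_1)\in P$ and $s'=(i,r_2)\in Q$. If
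$k<0$, then $r_1\leq\alpha_i+h$ and $r_2\geq\alpha_i$, which gives
(i).

In the situation of (iii), $|\theta(\bar r)|$ is at least $S$ times
the smaller absolute value. The value of $\theta$ at the maximum of
two points lies between its values at these points. So $\theta(r_1)$
and $\theta(r_2)$ lie in $J$ for old points, and within $S/2$ of a
point of $J$ for new points. If $k=0$, this gives
$|\theta(\bar r)|<2S$, as required.

Let $k>0$ and let $\bar r$ have a negative coordinate. Suppose first
that $r_2=\max(\alpha_{i+1}',\alpha_{i+1}+p)$. Since
$r_1+kh\geq\alpha_{i+1}+p$, the point $r_2$ agrees with
$\alpha_{i+1}'$ in each coordinate where $\bar r$ is negative.
Replacing $s'$ by the old point $(i,\alpha_{i+1}')$ therefore keeps
these coordinates of $\bar r$ and does not decrease the others. So we
may assume that $s'$ is old or that $r_2=\max(\alpha_i'-p,\alpha_i)$.

Let $\varepsilon$ be the number of new points among $s$ and $s'$.
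Replace $s$, if it is new, by $(i+k+1,\alpha_{i+k+1})$. Replace $s'$,
if it is new, by $(i-1,\alpha_i')$. We get a difference
$(k+\varepsilon,r_0)$ of the paths over $\beta$ with
$r_0\leq r\leq\bar r$. It changes sign, so $k+\varepsilon\leq m$. This
gives (ii). It also gives (iii), because
\[ |\theta(\bar r)|<S+(k+\varepsilon)S/2\leq(1+m/2)S .\]

\emph{Step 3: the other children.} Such a child has the form
$\langle a,a',b\rangle$, where $\{a,b\}=\{b_1^h,b_2^h\}$ and $a'=a+e$.
Over it the $a$-steps of the paths over $\beta_h$ are split. We put
the $a$-step first in $P$ and last in $Q$. Let $c$ be a difference
over this child.

The values of $c$ at $(a,b)$ are those of a difference over $\beta_h$,
and so are its values at $(a',b)$. A difference over $\beta_h$ is also
one over the next cone of Step~2. So (iii) shows:
\begin{enumerate}
\item[(iv)] if $c(b)$ has sign opposite to $c(a)$ or to $c(a')$, then
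the smaller of the two absolute values is at most $(m+1)/2$.
\end{enumerate}
We also claim:
\begin{enumerate}
\item[(v)] if $c(a)$ and $c(a')$ have opposite signs, then
$|c(a)|+|c(a')|\leq m$.
\end{enumerate}
Let $x$ be the form dual to $a$ in $\langle a,a',b\rangle$. By our
choice of orders, $c=c_0+\varepsilon x$, where $c_0$ is a difference
over $\beta_h$ and $0\leq\varepsilon\leq2$. With $k=c_0(e)$ we have
$c(a')-c(a)=k-\varepsilon$. The number $c(a)$ is the value at $a$ of
a difference over $\beta_h$ with the same $k$. If $k<0$, then (i)
gives $c(a')<c(a)\leq0$, and the signs are not opposite. So $k\geq0$.
If $c(a)>0>c(a')$, the sum in (v) is $\varepsilon-k\leq2\leq m$. If
$c(a)<0<c(a')$, then $c_0(a)<0$, and the sum is $k-\varepsilon\leq m$
by (ii).

We now check the hypothesis of Lemma~\ref{lem-bary}. Let $c$ or $-c$
be a difference, and note that $(m+1)/2<m$. If $c(a)\geq m$, then
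$c(a')\geq0$ by (v) and $c(b)\geq-(m+1)/2$ by (iv), which suffices.
The same holds with $a$ and $a'$ exchanged.

If $c(b)\geq m$, then $c(a)$ and $c(a')$ are at least $-(m+1)/2$. The
only condition that could fail is $c(a+a'+b)\geq0$. Write $c=s-s'$.
Moving $s$ back and $s'$ forward within the steps that were split
keeps $c(b)$ and does not increase $c(a+a'+b)$. So we may assume that
$\pm c$ is a difference over $\beta_h$. A failure requires
$c(a)=c(a')=-(m+1)/2$. Then $c(e)=0$, and (iii) gives $m=1$, a
contradiction.

By Lemma~\ref{lem-bary} and induction, the paths over
$\langle a,a',b\rangle$ are factorizable. \qed

\medskip

{\bf Proof of Theorem~\ref{thm2}.} We have already obtained $D(n)$ for
$n\leq3$. Theorem~\ref{thm3} and Lemma~\ref{lem-three} give $D(4)$.
\qed

\section{Factorization for toric varieties}

Let $\Sigma_1$ and $\Sigma_2$ be the fans of $X_1$ and $X_2$. They
have the same support because $\phi$ is proper. By Theorem~\ref{thm2}
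we may apply Lemma~\ref{lem-fan} to the set of all their cones. We get
a nonsingular fan $G$ with this support such that
\begin{equation}\label{eq-G}
 \sigma\to G|_\sigma\qquad\text{for every }
 \sigma\in\Sigma_1\cup\Sigma_2 .
\end{equation}

{\bf Proof of Theorem~\ref{thm1}.} Let $Y$ be the toric variety of
$G$. By operation (3) it suffices to show that if
$\sigma\to G|_\sigma$, then the corresponding morphism to the affine
chart of $\sigma$ is a locally iterated blowup. We use induction on
the number of moves. The first move is the blowup of an orbit closure.
Each child $\sigma_i$ reaches $G|_{\sigma_i}$ in fewer moves, and the
charts of the children cover this blowup. Operations (3) and (2)
complete the argument. \qed

\medskip

{\bf Proof of Corollary~\ref{cor}.} Oda's conjecture clearly implies
the gluing statement. Conversely, assume the gluing statement. Let
$\Delta$ be a nonsingular fan subdividing a nonsingular fan $\Sigma$,
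with $\sigma\to\Delta|_\sigma$ for all $\sigma\in\Sigma$. We claim
that $\Sigma$ and $\Delta$ have a strong factorization.

By gluing we may assume that $\Sigma$ is a single cone with its faces,
and we use induction on the number of moves. The first move gives a
star subdivision $\Sigma^*$ of $\Sigma$. By induction the claim holds
over each maximal cone of $\Sigma^*$, so by gluing $\Sigma^*$ and
$\Delta$ have a strong factorization. This is also one for $\Sigma$
and $\Delta$.

By \eqref{eq-G} and the claim, there is a fan $G_1$ obtained from both
$\Sigma_1$ and $G$ by smooth star subdivisions. A star subdivision of
a fan acts on its cones by moves, so $\sigma\to G_1|_\sigma$ for every
$\sigma\in\Sigma_2$. The claim then gives a fan $G_2$ obtained from
both $\Sigma_2$ and $G_1$ by smooth star subdivisions. This fan is a
strong factorization of $\Sigma_1$ and $\Sigma_2$. \qed

\end{document}
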